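\documentclass[12pt,reqno]{amsart}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{amssymb,mathtools,enumitem}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{thmA}{Theorem A}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\FF}{\mathbf{F}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\id}{\mathrm{id}}

\begin{document}
\title[Ascent of $F$-injectivity]{Ascent of \emph{F}-injectivity via a Leray--Hirsch decomposition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
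We give a short proof of the theorem of Datta and Murayama that $F$-injectivity passes from $R$ to $S$ along a flat local homomorphism $R \to S$ whose closed fiber is Cohen--Macaulay and geometrically $F$-injective. Any basis for the top local cohomology of the fiber splits the local cohomology of $S$ into copies of the local cohomology of $R$. Frobenius sends such a basis to part of another basis, and therefore acts one coordinate at a time.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Consider a flat local homomorphism $(R,\fm) \to (S,\fn)$ of Noetherian local rings. For a good class of singularities $\cP$, one expects the base and the closed fiber to control the total space:
\begin{quote}
(Ascent) If $R$ and $S/\fm S$ belong to $\cP$, then so does $S$.
\end{quote}
Regular, Gorenstein, and Cohen--Macaulay rings all behave in this way \cite[\S23]{Mat89}.

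Our subject is ascent for $F$-injectivity, Fedder's condition that Frobenius act injectively on local cohomology \cite{Fed83}. Here the statement above is false, even for a regular closed fiber \cite[\S4]{Ene09}, and one has to ask that the fiber remain $F$-injective after purely inseparable extensions of $R/\fm$. With this change, ascent was proved for Cohen--Macaulay rings by Hashimoto \cite[Cor.\ 5.7]{Has01} and by Aberbach--Enescu \cite[Thm.\ 4.3]{Ene09}. Datta and Murayama then removed the Cohen--Macaulay hypothesis on the base.

\begin{thmA}[{\cite[Thm.\ A]{DM24}}]
Let $(R,\fm,k)$ and $(S,\fn)$ be Noetherian local rings of prime characteristic $p$, and let $R \to S$ be a flat local homomorphism. Assume that $R$ is $F$-injective, and that $S/\fm S$ is Cohen--Macaulay and geometrically $F$-injective over $k$. Then $S$ is $F$-injective.
\end{thmA}

\noindent The rings need not be $F$-finite or excellent, and the residue field extension is arbitrary.

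\medskip
The proof in \cite{DM24} has three stages. Write $n = \dim S/\fm S$, and let $\by$ lift a system of parameters of the fiber.
\begin{enumerate}[label=(\Roman*)]
\item The local criterion for flatness shows that $H^n_{(\by)}(S)$ is flat over $R$. This gives a K\"unneth isomorphism $H^{j+n}_\fn(S) \simeq H^n_{(\by)}(S) \otimes_R H^j_\fm(R)$.
\item The Frobenius of $S$ is factored through the relative Frobenius $S \otimes_R F_*R \to F_*S$. A version of this map with coefficients in an $R$-module is constructed and is shown to be compatible with (I).
\item That version is proved injective for Artinian coefficients by induction on length. The base case uses Frobenius closure of parameter ideals after a possibly infinite purely inseparable extension of $k$.
\end{enumerate}
See also the textbook treatment in \cite[\S7.2]{MP}, which to our knowledge follows the same plan.

\medskip
We give a proof that needs neither the local criterion for flatness, nor the relative Frobenius, nor Frobenius closure. Lift a $k$-basis of $H^n_\fn(S/\fm S)$ to \v{C}ech cochains $u_\lambda$ over $S$. We show that each class in $H^{j+n}_\fn(S)$ can be written uniquely as $\sum_\lambda a_\lambda \cdot u_\lambda$ with $a_\lambda \in H^j_\fm(R)$ (Proposition \ref{prop:lh}). Since Frobenius is multiplicative,
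\[
  F\Bigl(\sum_\lambda a_\lambda \cdot u_\lambda\Bigr) = \sum_\lambda F(a_\lambda) \cdot u_\lambda^p.
\]
The key point is to leave the right-hand side as it is, without expanding it in the original basis. The $u_\lambda^p$ are still linearly independent on the fiber (Lemma \ref{lem:indep}), so they are part of a second basis, and uniqueness for \emph{that} basis proves the theorem. The only induction on length that remains is in a standard acyclicity argument, where Frobenius plays no role.

\medskip
The ingredients have the following sources. Proposition \ref{prop:lh} is modeled on the Leray--Hirsch theorem in topology \cite[Thm.\ 4D.1]{Hat02}, and takes the place of (I). As in \cite[\S4.1]{DM24}, we compute the local cohomology of $S$ with a tensor product of two \v{C}ech complexes. The acyclicity argument is a special case of the well-known fact that derived local cohomology and derived reduction to the residue field vanish together; see \cite{FI03}. Lemma \ref{lem:indep} is an analogue of Mac Lane's separability criterion. It corresponds to the base case of (III), which goes back to Enescu \cite{Ene00}, and related statements for $F$-pure rings and $F$-split schemes appear in \cite[Prop.\ 3.4]{Ma14} and \cite[Lem.\ 2.1]{SS26}. Our contribution is the argument with two bases, which makes (II) and the inductive step of (III) unnecessary. Everything is proved below from the basic facts recalled in \S\ref{subsect:cech}.

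\subsection*{Notation}
Rings are commutative and unital, and complexes are indexed cohomologically. Local cohomology in negative degrees is zero. Index sets may be infinite, but every sum has only finitely many nonzero terms.

\section{Definitions and preliminaries}

We fix our conventions on local cohomology, and then extract the one consequence of geometric $F$-injectivity that we need.

\subsection{\v{C}ech complexes and \emph{F}-injective rings}\label{subsect:cech}
For a sequence $\bx = x_1,\ldots,x_m$ in a ring $A$, the \textsl{\v{C}ech complex}
\[
  \check{C}(\bx;A) \coloneqq (A \to A_{x_1}) \otimes_A \cdots \otimes_A (A \to A_{x_m})
\]
lies in degrees $0,\ldots,m$, and its terms are finite direct sums of localizations of $A$. The empty sequence gives $A$ in degree $0$. Suppose that $(A,\fa)$ is Noetherian local and that $\sqrt{(\bx)} = \fa$. We use the following standard facts; see \cite[\S\S5.1 and 5.3]{BS13} and \cite[Thm.\ 3.5.7]{BH98}.
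\begin{enumerate}[label=$(\alph*)$]
\item The cohomology of $\check{C}(\bx;A)$ in degree $i$ is $H^i_\fa(A)$. Each element of this module is killed by a power of $\fa$.
\item If $A$ is Cohen--Macaulay, then $H^i_\fa(A) \ne 0$ exactly when $i = \dim A$.
\item If $A$ has prime characteristic $p$, then raising every component of a cochain to the $p$-th power is an additive chain map. It induces the \textsl{Frobenius action} $F$ on $H^i_\fa(A)$, which does not depend on $\bx$.
\end{enumerate}

\begin{definition}[{\cite{Fed83,Ene00}}]
A Noetherian local ring $(A,\fa)$ of prime characteristic $p$ is \textsl{$F$-injective} if $F$ is injective on $H^i_\fa(A)$ for all $i$. If $A$ is an algebra over a field $k$, it is \textsl{geometrically $F$-injective over $k$} if $A \otimes_k k'$ is $F$-injective whenever $k'$ is a finite purely inseparable extension of $k$.
\end{definition}

\noindent The ring $A' = A \otimes_k k'$ is module-finite over $A$, and each of its elements has a power in $A$. Hence it is Noetherian and local, with maximal ideal $\sqrt{\fa A'}$.

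\subsection{Frobenius and linear independence}

\begin{lemma}\label{lem:indep}
Let $k$ be a field of characteristic $p > 0$, and let $(A,\fa)$ be a Noetherian local $k$-algebra that is geometrically $F$-injective over $k$. If a family $(\eta_\lambda)$ in $H^i_\fa(A)$ is linearly independent over $k$, then so is the family $(F(\eta_\lambda))$.
\end{lemma}

\begin{proof}
Suppose $\sum_\lambda c_\lambda F(\eta_\lambda) = 0$ with $c_\lambda \in k$. Adjoining the $c_\lambda^{1/p}$ to $k$ gives a finite purely inseparable extension $k'$. For generators $\bx$ of $\fa$, we have $\check{C}(\bx;A \otimes_k k') = \check{C}(\bx;A) \otimes_k k'$. The $i$-th local cohomology of $A \otimes_k k'$ is therefore $H^i_\fa(A) \otimes_k k'$, with Frobenius action $\eta \otimes c \mapsto F(\eta) \otimes c^p$. This action is injective by hypothesis, and
\[
  F\Bigl(\sum_\lambda \eta_\lambda \otimes c_\lambda^{1/p}\Bigr)
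  = \sum_\lambda F(\eta_\lambda) \otimes c_\lambda
  = \Bigl(\sum_\lambda c_\lambda F(\eta_\lambda)\Bigr) \otimes 1 = 0.
\]
Thus $\sum_\lambda \eta_\lambda \otimes c_\lambda^{1/p} = 0$. The $\eta_\lambda \otimes 1$ are linearly independent over $k'$, so every $c_\lambda$ is zero.
\end{proof}

\section{Ascent under flat homomorphisms with Cohen--Macaulay closed fiber}

Throughout this section, $(R,\fm,k) \to (S,\fn)$ is a flat local homomorphism of Noetherian local rings whose closed fiber $B \coloneqq S/\fm S$ is Cohen--Macaulay of dimension $n$. We decompose the local cohomology of $S$ in \S\ref{subsect:lh}, where the characteristic is arbitrary, and we apply Frobenius in \S\ref{subsect:proof}.

\subsection{A Leray--Hirsch decomposition for local cohomology}\label{subsect:lh}
Choose generators $\bx$ of $\fm$, and elements $\by = y_1,\ldots,y_n$ of $\fn$ that lift a system of parameters of $B$. Set
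\[
  C \coloneqq \check{C}(\bx;R) \qquad\text{and}\qquad D \coloneqq \check{C}(\by;S).
\]
Since $\sqrt{(\bx,\by)S} = \fn$, the complexes
\[
  C, \qquad k \otimes_R D = \check{C}(\by;B), \qquad C \otimes_R D = \check{C}(\bx,\by;S)
\]
compute $H^\bullet_\fm(R)$, $H^\bullet_\fn(B)$, and $H^\bullet_\fn(S)$, respectively.

Every element $u$ of the top term $D^n = S_{y_1\cdots y_n}$ is a cocycle. Reducing modulo $\fm$ gives a class $\overline{u} \in H^n_\fn(B)$, and every class in $H^n_\fn(B)$ arises in this way. Moreover, $d(c \otimes u) = dc \otimes u$ for $c \in C^j$. For a class $a = [c] \in H^j_\fm(R)$, we can therefore define
\[
  a \cdot u \coloneqq [c \otimes u] \in H^{j+n}_\fn(S).
\]

\begin{proposition}\label{prop:lh}
Let $(u_\lambda)_{\lambda \in \Lambda}$ be a family in $D^n$, let $j$ be an integer, and consider the map
\[
  \theta\colon \bigoplus_{\lambda \in \Lambda} H^j_\fm(R) \longrightarrow H^{j+n}_\fn(S),
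  \qquad (a_\lambda) \longmapsto \sum_\lambda a_\lambda \cdot u_\lambda.
\]
\begin{enumerate}[label=$(\roman*)$]
\item If the $\overline{u_\lambda}$ form a $k$-basis of $H^n_\fn(B)$, then $\theta$ is bijective.
\item If the $\overline{u_\lambda}$ are linearly independent over $k$, then $\theta$ is injective.
\end{enumerate}
\end{proposition}

\begin{proof}
Part $(ii)$ follows from $(i)$ by extending the $\overline{u_\lambda}$ to a basis and lifting the new basis vectors to $D^n$.

For $(i)$, place the free module $R^{\oplus\Lambda}$ in degree $n$, and let $f\colon R^{\oplus\Lambda}[-n] \to D$ be the chain map sending the $\lambda$-th basis vector to $u_\lambda$. Then $\theta = H^{j+n}(\id_C \otimes f)$. It suffices to show that $C \otimes_R K$ is acyclic, where $K$ is the mapping cone of $f$. Since $S$ is flat over $R$, the complex $K$ is a bounded complex of flat $R$-modules.

The map $\id_k \otimes f$ is bijective on cohomology. In degree $n$, this is the hypothesis of $(i)$, and in the other degrees both sides vanish because $B$ is Cohen--Macaulay. Thus $k \otimes_R K$ is acyclic. By flatness, the functor $M \mapsto M \otimes_R K$ preserves short exact sequences, so by induction $M \otimes_R K$ is acyclic for every $M$ of finite length. Each $H^r_\fm(R)$ is the directed union of its submodules of finite length, and hence $H^r_\fm(R) \otimes_R K$ is acyclic as well.

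Now consider the bounded double complex $(C^r \otimes_R K^s)_{r,s}$. By flatness, its cohomology in the $r$-direction is $H^r_\fm(R) \otimes_R K^s$. We have just seen that the cohomology of these modules in the $s$-direction is zero. The total complex $C \otimes_R K$ is therefore acyclic.
\end{proof}

\subsection{Proof of Theorem A}\label{subsect:proof}
Suppose now that $R$ and $S$ have prime characteristic $p$. Frobenius raises the components of a \v{C}ech cochain to the $p$-th power, and the nonzero components of $c \otimes u$ are products of components of $c$ with $u$. For $u \in D^n$ and $a \in H^j_\fm(R)$, we thus have
\begin{equation}\label{eq:frob}
  F(\overline{u}) = \overline{u^p} \qquad\text{and}\qquad F(a \cdot u) = F(a) \cdot u^p.
\end{equation}

\begin{proof}[Proof of Theorem A]
Choose a family $(u_\lambda)$ in $D^n$ such that the $\overline{u_\lambda}$ form a $k$-basis of $H^n_\fn(B)$. Let $\xi \in H^i_\fn(S)$ satisfy $F(\xi) = 0$. By Proposition \ref{prop:lh}$(i)$, we can write $\xi = \sum_\lambda a_\lambda \cdot u_\lambda$ with $a_\lambda \in H^{i-n}_\fm(R)$, and \eqref{eq:frob} gives
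\[
  0 = F(\xi) = \sum_\lambda F(a_\lambda) \cdot u_\lambda^p.
\]
The classes $\overline{u_\lambda^p} = F(\overline{u_\lambda})$ are linearly independent over $k$ by Lemma \ref{lem:indep}. Applying Proposition \ref{prop:lh}$(ii)$ to the family $(u_\lambda^p)$, we find that $F(a_\lambda) = 0$ for all $\lambda$. Since $R$ is $F$-injective, every $a_\lambda$ is zero, and so $\xi = 0$.
\end{proof}

\begin{remark}
The same argument computes the kernel of Frobenius when $R$ is not $F$-injective. Keep the hypotheses on $B$, and let $(u_\lambda)_{\lambda\in\Lambda}$ be as in the proof. For each $e \ge 1$, the classes $F^e(\overline{u_\lambda})$ are linearly independent by repeated use of Lemma \ref{lem:indep}. Hence $F^e(\sum_\lambda a_\lambda \cdot u_\lambda) = \sum_\lambda F^e(a_\lambda) \cdot u_\lambda^{p^e}$ vanishes exactly when every $F^e(a_\lambda)$ does, and $\theta$ restricts to an isomorphism
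\[
  \bigoplus_{\lambda \in \Lambda} \ker\bigl(F^e \bigm\vert H^j_\fm(R)\bigr)
  \overset{\sim}{\longrightarrow}
  \ker\bigl(F^e \bigm\vert H^{j+n}_\fn(S)\bigr).
\]
The set $\Lambda$ is nonempty because $H^n_\fn(B) \ne 0$. Thus Theorem A and its converse both hold one cohomological degree at a time.
\end{remark}

\begin{remark}
The Cohen--Macaulay hypothesis puts all the local cohomology of $B$ in the top degree, where every cochain is a cocycle and so every class lifts to $D$. This hypothesis cannot be omitted. As noted in \cite[\S1]{DM24}, following \cite{Has01}, omitting it would imply that $F$-injectivity deforms, and Schwede and Simpson recently showed that it does not \cite{SS26}. They construct a Noetherian local domain $T$ of characteristic $2$ and a nonzero nonunit $s \in T$ such that $T/sT$ is $F$-injective but $T$ is not. The map $\FF_2[t]_{(t)} \to T$ sending $t$ to $s$ is then flat and local with regular source, and its closed fiber is geometrically $F$-injective because $\FF_2$ is perfect.
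\end{remark}

\end{document}
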